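# Trivial zeros of modular forms without the large exponential map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Benois' formula for the derivative of the $p$-adic $L$-function of a newform at a central or near central trivial zero. The derivative and the complex special value are the two coordinates of one cocycle, and we compute them by integrating the cocycle relation.

**Table of contents**

- §0. Introduction
- §1. Preliminaries
- §2. The $\ell$-invariant
- §3. Trivial zeros of modular forms

## §0. Introduction

**0.1. Trivial zeros of modular forms.** The purpose of this paper is to give a short proof of the main theorem of Benois [Ben2]. Fix an odd prime $p$ and embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\overline{\mathbb Q}_p$. Consider a normalized newform $f=\sum a_nq^n$ of level $N$, weight $k\geqslant2$ and character $\varepsilon$. Its Euler polynomial at $p$ is $E_p(f,X)=1-a_pX+\varepsilon(p)p^{k-1}X^2$. For suitable periods $\Omega_f^\pm$, the numbers

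$$
\widetilde L(f,\xi,r)=\frac{\Gamma(r)\,L(f,\xi,r)}{(2\pi i)^{r-1}\Omega_f^{\pm}},\qquad 1\leqslant r\leqslant k-1,\quad \pm=(-1)^{r-1}\xi(-1), \tag{1}
$$

are algebraic for all Dirichlet characters $\xi$. We omit $\xi$ when it is trivial.

Choose a root $\alpha$ of $X^2-a_pX+\varepsilon(p)p^{k-1}$ with $v_p(\alpha)<k-1$, and write $\omega$ for the Teichmüller character. The $p$-adic $L$-functions of Manin, Vishik and Amice–Vélu (see [MTT]) satisfy

$$
L_{p,\alpha}(f,\omega^r,r)=\Bigl(1-\frac{p^{r-1}}{\alpha}\Bigr)\Bigl(1-\frac{\varepsilon(p)p^{k-r-1}}{\alpha}\Bigr)\widetilde L(f,r),\qquad 1\leqslant r\leqslant k-1. \tag{2}
$$

The point $r$ is called a *trivial zero* if one of the two brackets vanishes and $\widetilde L(f,r)\ne0$.

**0.2. The semistable case.** When $p\parallel N$ and $a_p=p^{k/2-1}$, the first bracket vanishes at $r=k/2$. The formula for the derivative predicted in [MTT] was obtained by Greenberg–Stevens [GS] and Stevens [St] from $p$-adic families, and by Kato–Kurihara–Tsuji from Kato's Euler system. Colmez [Cz1, §4] gave a version of the second proof in terms of $(\varphi,\Gamma)$-modules. Kobayashi [Ko] gave an elementary version for elliptic curves.

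**0.3. The general case.** In odd weight a trivial zero can occur at $r=(k+1)/2$. Benois [Ben1], [Ben2] defined an invariant $\ell_\alpha(f)$, which in this case is global, and proved the following formula. The definition is recalled in Sections 2.1 and 3.2.

**Theorem** (Benois). *If $k_0\geqslant k/2$ is a trivial zero of $L_{p,\alpha}(f,\omega^{k_0},s)$, then*

$$
L'_{p,\alpha}(f,\omega^{k_0},k_0)=\ell_\alpha(f)\Bigl(1-\frac{\varepsilon(p)}p\Bigr)\widetilde L(f,k_0).
$$

The invariant $\ell_\alpha(f)$ is the slope of a line in a cohomology group with a standard basis $\mathbf x,\mathbf y$. Kato's zeta element gives a point of this line. We show that, up to a non-zero factor, this point is

$$
L'_{p,\alpha}(f,\omega^{k_0},k_0)\,\mathbf x+\Bigl(1-\frac{\varepsilon(p)}p\Bigr)\widetilde L(f,k_0)\,\mathbf y. \tag{3}
$$

**Remarks.** 1) The proof in [Ben2] differentiates Perrin-Riou's large exponential map. It identifies the result with an explicit cocycle, and transports it by duality for $(\varphi,\Gamma)$-modules and a computation of cup products. Later work on exceptional zeros of regulator maps, such as [LVZ], [Ve], [BB] and [BH], also goes through the large exponential or logarithm. The proof below uses none of these tools, nor Kato's expression of $L_{p,\alpha}$ through the large logarithm. It does not distinguish between the semistable, crystalline and potentially crystalline cases.

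2) As in [Ben2], the global inputs are Kato's zeta element and his finiteness theorem. The latter, with Bloch–Kato's local duality, serves only to show that $\ell_\alpha(f)$ is defined. The main local input is the description of Iwasawa cohomology by Fontaine and Cherbonnier–Colmez (Theorem 1.2.3). It holds for every de Rham representation and involves neither derivatives nor $\ell$-invariants. From [Ben2] we take only definitions.

3) Several ideas are borrowed. Reading the $p$-adic $L$-function directly off Kato's element in $\mathbf D^{\psi=1}$ is Colmez's method [Cz1, §4]; see also [RJ]. The residue transform in Lemma 1.3.3 is due to Colmez [Cz3], and Chenevier [Ch] applied it to the cohomology of modules of rank one. Division by $\gamma-1$ appears in [Ko] and [Ben2], and the slope of an Euler system class is used as an $\ell$-invariant in [BH]. Our contribution is the direct computation in Proposition 2.2.1, which replaces [Ben2, Propositions 2.2.2 and 2.2.4] and the theory on which they rest.

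**0.4. The plan of the paper.** In §1 we state the standard facts that we use and prove two lemmas on distributions. In §2 we express the coordinates of a cocycle as two integrals. In §3 we evaluate these integrals for Kato's element.

## §1. Preliminaries

### 1.1. $(\varphi,\Gamma)$-modules

**1.1.1. The Robba ring.** Let $L\subset\overline{\mathbb Q}_p$ be a sufficiently large finite extension of $\mathbb Q_p$. Fix a generator $\boldsymbol\zeta=(\zeta_{p^n})$ of $\mathbb Z_p(1)$ and put $K_n=\mathbb Q_p(\zeta_{p^n})$. The group $\Gamma=\mathrm{Gal}(K_\infty/\mathbb Q_p)$ consists of the automorphisms $\sigma_a:\zeta_{p^n}\mapsto\zeta_{p^n}^a$ with $a\in\mathbb Z_p^*$. We choose a topological generator $\gamma=\sigma_c$.

Let $\mathscr R$ be the ring of series $g=\sum_{i\in\mathbb Z}g_iX^i$ over $L$ that converge on some annulus $\rho\leqslant|X|<1$. Let $\mathscr R^+$ be the subring of power series and $\mathscr E^\dagger$ the subring of series with bounded coefficients. We have $\varphi(X)=(1+X)^p-1$ and $\sigma_a(X)=(1+X)^a-1$, and $\psi$ is the usual left inverse of $\varphi$. The zeros of $t=\log(1+X)$ are simple, and they are the points $\zeta-1$ with $\zeta$ a $p$-power root of unity.

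For $g\in\mathscr R$ and $n\gg0$ put $|g|_n=\sup_i|g_i|\,p^{-i/p^n}$. These Gauss norms are multiplicative and $\Gamma$-invariant, and

$$
|\varphi(g)|_{n+1}=|g|_n,\qquad |t|_n\geqslant p^{n-1}. \tag{4}
$$

We say that $g$ has *order $h$* if $|g|_n=O(p^{nh})$. For $g\in\mathscr R^+$ this is the usual condition $|g_i|=O(i^h)$.

**1.1.2. Galois representations** (see [CC1], [Ber]). An $L$-linear representation $U$ of $G_{\mathbb Q_p}$ has a $(\varphi,\Gamma)$-module $\mathbf D^\dagger(U)$ over $\mathscr E^\dagger$, whose formation commutes with duals and twists. It is étale, so in some basis the entries of the matrix of $\varphi$ have coefficients in $O_L$. Put $\mathbf D^\dagger_{\rm rig}(U)=\mathscr R\otimes_{\mathscr E^\dagger}\mathbf D^\dagger(U)$.

The localisation maps $\iota_n=\varphi^{-n}$ take values in $\mathbf B_{\rm dR}\otimes U$, and are defined on a given element of $\mathbf D^\dagger_{\rm rig}(U)[1/t]$ for $n\gg0$. They respect duality and send a basis of $\mathbf D^\dagger(U)$ to a basis of $\mathbf B^+_{\rm dR}\otimes U$. On $\mathscr R$ they are given by $X\mapsto\zeta_{p^n}e^{t/p^n}-1$. Consequently, an element of $\mathbf D^\dagger_{\rm rig}(U)[1/t]$ lies in $\mathbf D^\dagger_{\rm rig}(U)$ exactly when $\iota_n$ sends it into $\mathbf B^+_{\rm dR}\otimes U$ for all $n\gg0$.

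By [Ber, Théorème 3.6], $\mathbf D_{\rm cris}(U)=\mathbf D^\dagger_{\rm rig}(U)[1/t]^\Gamma$. On this space $\iota_n$ is the $(-n)$-th power of the crystalline Frobenius.

### 1.2. Cohomology of $(\varphi,\Gamma)$-modules

**1.2.1. Cocycles** (see [H], [Liu]). A *cocycle* of a $(\varphi,\Gamma)$-module $\mathbf D$ is a pair $(w,v)\in\mathbf D^2$ with $(\gamma-1)w=(\varphi-1)v$. The group $H^1(\mathbf D)$ consists of the classes $\mathrm{cl}(w,v)$ of cocycles modulo the pairs $((\varphi-1)u,(\gamma-1)u)$. One has $H^1(\mathbb Q_p,U)\simeq H^1(\mathbf D^\dagger_{\rm rig}(U))$.

**1.2.2. Iwasawa cohomology.** Put $H^1_{\rm Iw}(\mathbb Q_p,U)=\mathbb Q\otimes\varprojlim H^1(K_n,T)$, where $T\subset U$ is a stable lattice. For $\mathbf z$ in this group, let $\mathbf z_{j,n}\in H^1(K_n,U(-j))$ be the $n$-th component of $\mathbf z\otimes\boldsymbol\zeta^{-j}$. If $U$ is de Rham, we identify $\mathbf D_{\rm dR}(U(-j))$ with $\mathbf D_{\rm dR}(U)$ by means of $t^j\otimes\boldsymbol\zeta^{-j}$. The dual exponential $\exp^*(\mathbf z_{j,n})$ then lies in $K_n\otimes\mathbf D_{\rm dR}(U)$.

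**Theorem 1.2.3** (Fontaine, Cherbonnier–Colmez). *There is a $\Gamma$-equivariant isomorphism $\mathbf z\mapsto z$ from $H^1_{\rm Iw}(\mathbb Q_p,U)$ onto $\mathbf D^\dagger(U)^{\psi=1}$ with the following properties.*

*i) Up to a non-zero normalising constant, $\mathbf z_{j,0}$ is the class of a cocycle $(z',z\otimes\boldsymbol\zeta^{-j})$ of $\mathbf D^\dagger(U(-j))$ with $\psi(z')=0$.*

*ii) If $U$ is de Rham, then for $n\gg0$*

$$
\iota_n(z)=p^n\sum_{j\in\mathbb Z}t^j\exp^*(\mathbf z_{j,n}). \tag{5}
$$

For the isomorphism and i), see [CC2, §I.5, Théorème II.1.3 and Proposition III.3.2]. Part ii) is [CC2, Théorème IV.2.1].

**1.2.4. A module of rank one.** For an integer $h\geqslant0$, let $\mathscr R(x^{-h})=\mathscr Re_h$, where $\varphi(e_h)=p^{-h}e_h$ and $\sigma_a(e_h)=a^{-h}e_h$. Thus $\psi(ge_h)=p^h\psi(g)e_h$, and $t^he_h$ is fixed by $\varphi$, $\psi$ and $\Gamma$. By [Cz2, §2], the classes

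$$
\mathbf x=-\mathrm{cl}(t^he_h,0),\qquad \mathbf y=\log(c)\,\mathrm{cl}(0,t^he_h) \tag{6}
$$

form a basis of $H^1(\mathscr R(x^{-h}))$. The normalisation is that of [Ben2].

### 1.3. $p$-adic distributions

**1.3.1. The Amice transform** (see [Cz3, Chapitre I]). The map $\mu\mapsto\mathscr A_\mu=\int(1+X)^x\mu$ identifies $L$-valued distributions on $\mathbb Z_p$ with $\mathscr R^+$. The order of $\mu$ is that of $\mathscr A_\mu$. The operators $\varphi$ and $\sigma_a$ become the direct images under $x\mapsto px$ and $x\mapsto ax$, and

$$
\int_{\mathbb Z_p} F(x)\,\psi\mu=\int_{p\mathbb Z_p}F(x/p)\,\mu .
$$

In particular, $(1-\varphi\psi)\mu$ is the restriction of $\mu$ to $\mathbb Z_p^*$. Substituting $1+X=\zeta_{p^n}e^{t/p^n}$ gives

$$
\iota_n(\mathscr A_\mu)=\sum_{j\geqslant0}\frac{t^j}{j!\,p^{nj}}\int_{\mathbb Z_p}\zeta_{p^n}^x\,x^j\,\mu . \tag{7}
$$

For $x\in\mathbb Z_p^*$ we write $\langle x\rangle=x/\omega(x)$. The first lemma is the uniqueness principle of Amice–Vélu and Vishik, in the form we need.

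**Lemma 1.3.2.** *Let $h\geqslant0$ be an integer and $\nu$ a distribution of order $h$ on $\mathbb Z_p^*$. Suppose that $\int\xi(x)x^j\nu=0$ for $0\leqslant j\leqslant h$ and all finite order characters $\xi$ of sufficiently large conductor. Then $\nu=0$.*

*Proof.* Let $\zeta$ have order $p^n$ with $n\geqslant2$. The function $\zeta^x$ on $(\mathbb Z/p^n)^*$ has sum zero on each fibre of the reduction modulo $p^{n-1}$. It is therefore a linear combination of characters of conductor $p^n$. By (7), $\mathscr A_\nu$ vanishes to order at least $h+1$ at $\zeta-1$ once $n$ is large. Hence $\mathscr A_\nu=t^{h+1}g$ with $g\in\mathscr R$. By (4), $|g|_n=O(p^{-n})$, so every coefficient of $g$ is zero. ∎

**Lemma 1.3.3.** *Let $u\in\mathscr R(x^{-h})$ be fixed by $\sigma_{-1}$. If $(1-\psi)u\in\mathscr R^+e_h$, then $u\in\mathscr R^+e_h$.*

*Proof.* Put $dt=dX/(1+X)$. For $g\in\mathscr R$ and $x\in\mathbb Z_p$ define

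$$
F_g(x)=\mathrm{res}\bigl(g\,(1+X)^{-x}dt\bigr)=\sum_{i\geqslant0}g_{-1-i}\binom{-x-1}{i}.
$$

This function is continuous. By uniqueness of Mahler expansions, it is zero exactly when $g\in\mathscr R^+$. The standard identities $\mathrm{res}(\psi(g)dt)=\mathrm{res}(g\,dt)$ and $\mathrm{res}(\sigma_{-1}(g)dt)=-\mathrm{res}(g\,dt)$ give

$$
F_{\psi(g)}(x)=F_g(px),\qquad F_{\sigma_{-1}(g)}(0)=-F_g(0).
$$

Now write $u=ge_h$. Since $g-p^h\psi(g)\in\mathscr R^+$, we have $F_g(x)=p^{nh}F_g(p^nx)$ for all $n$. If $h>0$, the right-hand side tends to $0$. If $h=0$, it tends to $F_g(0)$, which is $0$ because $\sigma_{-1}(g)=g$. Thus $F_g=0$. ∎

## §2. The $\ell$-invariant

### 2.1. Definition of the $\ell$-invariant

Let $W$ be an $L$-linear representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, unramified almost everywhere and de Rham at $p$, with $\mathrm{Fil}^0\mathbf D_{\rm dR}(W)=\mathbf D_{\rm dR}(W)$. Suppose that we are given an integer $h\geqslant0$ and a vector $d\in\mathbf D_{\rm cris}(W)$ such that

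$$
\varphi(d)=p^hd,\qquad d\notin\mathrm{Fil}^1\mathbf D_{\rm dR}(W).
$$

Put $V=W(h+1)$, so that $V^*(1)=W^*(-h)$. The twist of $d$ spans a line $D\subset\mathbf D_{\rm cris}(V)^{\varphi=p^{-1}}$. We write $[\ ,\ ]$ for all pairings induced by the duality between $W$ and $W^*$.

The vector $\iota_n(d)=p^{-nh}d$ lies in $\mathrm{Fil}^0$ but not in $\mathrm{Fil}^1$. By 1.1.2, it follows that $\mathbf D^\dagger_{\rm rig}(W)\cap\mathscr R[1/t]\,d=\mathscr Rd$. So $d\otimes\boldsymbol\zeta^{h+1}$ generates the submodule $\mathbf D^\dagger_{\rm rig}(V)\cap\mathscr R[1/t]\,D$ of $\mathbf D^\dagger_{\rm rig}(V)$. The Tate dual of this inclusion is the morphism of $(\varphi,\Gamma)$-modules

$$
\pi:\mathbf D^\dagger_{\rm rig}(V^*(1))\longrightarrow\mathscr R(x^{-h}),\qquad \pi(z\otimes\boldsymbol\zeta^{-h})=[d,z]\,e_h .
$$

Let $H^1_{f,\{p\}}(\mathbb Q,V^*(1))$ be the space of global classes that are unramified outside $p$. Localisation at $p$ followed by $\pi$ gives a map

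$$
\varkappa:H^1_{f,\{p\}}(\mathbb Q,V^*(1))\longrightarrow H^1(\mathscr R(x^{-h})).
$$

**Definition** ([Ben2, Section 2.1]). *Suppose that the image of $\varkappa$ is a line other than $L\mathbf x$. Then $\ell(V,D)\in L$ is defined by the condition that $\mathbf y+\ell(V,D)\,\mathbf x$ spans this line.*

For modular forms, the hypothesis will be verified in the course of the proof.

### 2.2. Relation to distributions

The next proposition is the central step of the proof.

**Proposition 2.2.1.** *Let $(w,v)$ be a cocycle of $\mathscr R(x^{-h})$ with $\psi(w)=0$ and $\sigma_{-1}(v)=v$. Then $v=\mathscr A_\mu e_h$ for a distribution $\mu$ on $\mathbb Z_p$, and*

$$
h!\,\log(c)\,\mathrm{cl}(w,v)=\Bigl(\int_{\mathbb Z_p^*}x^h\log(x)\,\mu\Bigr)\mathbf x+\Bigl(\int_{\mathbb Z_p}x^h\mu\Bigr)\mathbf y . \tag{8}
$$

*Proof.* Write $\mathrm{cl}(w,v)=a\mathbf x+b\mathbf y$. By (6), there is $u\in\mathscr R(x^{-h})$ with

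$$
w=-a\,t^he_h+(\varphi-1)u,\qquad v=b\log(c)\,t^he_h+(\gamma-1)u. \tag{9}
$$

Applying $(1+\sigma_{-1})/2$ leaves $a$, $b$ and $v$ unchanged and preserves the hypotheses. So we may assume that $\sigma_{-1}(u)=u$.

Applying $\psi$ to the first equation gives $(1-\psi)u=a\,t^he_h$. By Lemma 1.3.3, $u\in\mathscr R^+e_h$. Then (9) shows that $v=\mathscr A_\mu e_h$ and $w=\mathscr A_\nu e_h$ for distributions $\mu$ and $\nu$. Since $\psi(w)=0$, the distribution $\nu$ is supported on $\mathbb Z_p^*$.

The linear form $\mathscr A_\lambda e_h\mapsto\int x^h\lambda=(d/dt)^h\mathscr A_\lambda|_{t=0}$ on $\mathscr R^+e_h$ is invariant under $\varphi$ and $\gamma$, and takes the value $h!$ at $t^he_h$. Applied to (9), it gives

$$
\int_{\mathbb Z_p^*}x^h\nu=-a\,h!,\qquad \int_{\mathbb Z_p}x^h\mu=b\,h!\log(c).
$$

Applying $\psi$ to the cocycle relation gives $\psi(v)=v$. The relation can therefore be written $(1-\varphi\psi)v=(1-\gamma)w$, that is, $\mu|_{\mathbb Z_p^*}=\nu-c^{-h}\sigma_c\nu$. Hence

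$$
\int_{\mathbb Z_p^*}x^h\log(x)\,\mu=\int_{\mathbb Z_p^*}x^h\bigl(\log(x)-\log(cx)\bigr)\nu=a\,h!\log(c).
$$

These values of $a$ and $b$ give (8). ∎

**Proposition 2.2.2.** *Let $\mathbf z\in H^1_{\rm Iw}(\mathbb Q_p,W^*)$ satisfy $\sigma_{-1}\mathbf z=(-1)^h\mathbf z$, and let $z\in\mathbf D^\dagger(W^*)^{\psi=1}$ correspond to it. Then $[d,z]=\mathscr A_\mu$ for a distribution $\mu$ on $\mathbb Z_p$ with $\psi\mu=p^{-h}\mu$ and $\sigma_{-1}\mu=(-1)^h\mu$. Moreover:*

*i) Up to a non-zero factor, $\pi(\mathbf z_{h,0})$ is the right-hand side of (8).*

*ii) For $j\geqslant0$ and $n\gg0$ one has, in $K_n\otimes L$,*

$$
\int_{\mathbb Z_p}\zeta_{p^n}^x\,x^j\mu=j!\,p^{n(j+1-h)}\,[d,\exp^*(\mathbf z_{j,n})]. \tag{10}
$$

*iii) Both $\mu$ and its restriction to $\mathbb Z_p^*$ have order $h$.*

*Proof.* Apply $\pi$ to the cocycle of Theorem 1.2.3 i), with $j=h$. We obtain a cocycle $(w,v)$ in which $\psi(w)=0$ and $v=[d,z]e_h$ is fixed by $\psi$ and $\sigma_{-1}$. Proposition 2.2.1 now gives the first assertion and i).

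To prove ii), pair (5) with $\iota_n(d)=p^{-nh}d$ and compare the coefficient of $t^j$ with (7).

For iii), first let $g\in\mathscr R$ have coefficients in $O_L$. Then $|g_i|\leqslant|g_i|^{1/p}$, so $|g|_{n+1}\leqslant|g|_n^{1/p}$. In particular, every element of $\mathscr E^\dagger$ has order $0$.

Choose a basis of $\mathbf D^\dagger(W)$ in which the matrix $P$ of $\varphi$ has entries with coefficients in $O_L$. We give matrices and vectors the maximum norm. The inequality above shows that the products $|P|_{n_0+1}\cdots|P|_n$ are bounded for a fixed large $n_0$. The coordinate vector $\mathbf g$ of $d$ satisfies $p^h\mathbf g=P\varphi(\mathbf g)$, so (4) gives

$$
|\mathbf g|_{n+1}\leqslant p^h\,|P|_{n+1}\,|\mathbf g|_n .
$$

Thus $\mathbf g$ has order $h$. The coordinates of $z$ in the dual basis lie in $\mathscr E^\dagger$, so $[d,z]$ has order $h$. By (4), so does $\mu|_{\mathbb Z_p^*}=(1-p^{-h}\varphi)\mu$. ∎

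## §3. Trivial zeros of modular forms

### 3.1. $p$-adic $L$-functions

**3.1.1. Interpolation** (see [MTT]). We return to the notation of 0.1. By definition,

$$
L_{p,\alpha}(f,\omega^r,s)=\int_{\mathbb Z_p^*}x^{r-1}\langle x\rangle^{s-r}\mu_{f,\alpha}. \tag{11}
$$

Here $\mu_{f,\alpha}$ is a distribution of order $v_p(\alpha)$ such that, for $\xi$ of conductor $p^n>1$ and $0\leqslant j\leqslant k-2$,

$$
\int_{\mathbb Z_p^*}\xi^{-1}(x)\,x^j\mu_{f,\alpha}=\frac{p^{n(j+1)}}{\alpha^n\tau(\xi)}\,\widetilde L(f,\xi,j+1),\qquad \tau(\xi)=\sum_{a\in(\mathbb Z/p^n)^*}\xi(a)\zeta_{p^n}^a. \tag{12}
$$

Sources differ on the sign of $i$ in (1) relative to the choice of $\boldsymbol\zeta$. As in [Ka] and [Ben2], the same convention is used in (12) and in (14) below; the proof needs nothing else about it.

**3.1.2. The Euler factor.** From now on $k_0\geqslant k/2$ is a trivial zero. Put $h=k_0-1$, so that $0\leqslant h\leqslant k-2$. We claim that

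$$
\alpha=p^h,\qquad E_p(f,X)=(1-p^hX)(1-\varepsilon(p)p^hX). \tag{13}
$$

If $p\mid N$, then $\varepsilon(p)=0$ and this follows at once from (2). If $p\nmid N$, then $\alpha$ has complex absolute value $p^{(k-1)/2}$ by [D]. The second bracket in (2) can then vanish only at $r=(k-1)/2<k_0$. So $\alpha=p^h$ and $k-1=2h$, which gives (13).

### 3.2. The Selmer group

**3.2.1. The representation attached to $f$.** Let $W=W_f$ be Deligne's two-dimensional representation. Its dual is $W_{f^*}(k-1)$, where $f^*=\sum\bar a_nq^n$. It is potentially semistable at $p$, the filtration of $\mathbf D_{\rm dR}(W)$ jumps at $0$ and $k-1$, and $\det(1-\varphi X\mid\mathbf D_{\rm cris}(W))=E_p(f,X)$ by [Sa].

By (13), the eigenspace $\mathbf D_{\rm cris}(W)^{\varphi=p^h}$ is non-zero. Since $h<k-1$, weak admissibility shows that it meets the line $\mathrm{Fil}^1=\mathrm{Fil}^{k-1}$ trivially. It is therefore a line $Ld$, and Section 2.1 applies with $V=W(k_0)$. By definition, $\ell_\alpha(f)=\ell(V,D)$.

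**Lemma 3.2.2.** *The space $H^1_{f,\{p\}}(\mathbb Q,V^*(1))$ has dimension at most $1$.*

*Proof.* Kato [Ka, Theorem 14.2] proved that $H^1_f(\mathbb Q,W_{f^*}(r))=0$ for $1\leqslant r\leqslant k-1$, provided that $L(f^*,k/2)\neq0$ when $r=k/2$. This applies to $V^*(1)=W_{f^*}(k-k_0)$, because $L(f^*,k/2)$ is the complex conjugate of $L(f,k/2)$. Hence our space injects into $H^1(\mathbb Q_p,V^*(1))/H^1_f(\mathbb Q_p,V^*(1))$.

By [BK, Proposition 3.8 and Corollary 3.8.4], this quotient is dual to $H^1_f(\mathbb Q_p,V)$ and has dimension

$$
\dim\mathbf D_{\rm dR}(V)/\mathrm{Fil}^0+\dim H^0(\mathbb Q_p,V).
$$

The first term is $1$. The second is $0$, since by (13) the eigenvalues of $\varphi$ on $\mathbf D_{\rm cris}(V)$ lie in $\{1/p,\ \varepsilon(p)/p\}$ and so differ from $1$. ∎

### 3.3. The main result

**3.3.1. Kato's zeta element.** Apply [Ka, Theorem 12.5 (1)] to $f^*$ and twist by $k-1$. This gives a class $\mathbf z$ in the Iwasawa cohomology of $W^*$ over $\mathbb Q(\zeta_{p^\infty})$ and a basis $\eta$ of the line $\mathrm{Fil}^0\mathbf D_{\rm dR}(W^*)$ with the following properties. The components $\mathbf z_{j,n}$ are unramified outside $p$. For $0\leqslant j\leqslant k-2$, $n\geqslant1$ and every character $\xi$ of $(\mathbb Z/p^n)^*$,

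$$
j!\sum_{a\in(\mathbb Z/p^n)^*}\xi(a)\,\sigma_a\exp^*(\mathbf z_{j,n})=E_p\bigl(f,\xi(p)p^{-j-1}\bigr)\,\widetilde L(f,\xi,j+1)\,\eta . \tag{14}
$$

Here $\xi(p)$ is $1$ if $\xi$ is trivial and $0$ otherwise. The sum is formed in $\overline{\mathbb Q}_p\otimes_L\mathbf D_{\rm dR}(W^*)$, and the two $\sigma_{-1}$-eigencomponents of $\mathbf z$ are scaled to match the periods $\Omega_f^\pm$.

The line $L\eta$ is the orthogonal of $\mathrm{Fil}^1\mathbf D_{\rm dR}(W)$, so we can normalise $d$ by $[d,\eta]=1$. We also replace $\mathbf z$ by $\frac12(\mathbf z+(-1)^h\sigma_{-1}\mathbf z)$. Then $\sigma_{-1}\mathbf z=(-1)^h\mathbf z$, and (14) still holds whenever $\xi(-1)=(-1)^{h+j}$.

**Theorem 3.3.2.** *Let $k_0\geqslant k/2$ be a trivial zero of $L_{p,\alpha}(f,\omega^{k_0},s)$. Then the image of $\varkappa$ is the line spanned by the vector (3). In particular, $\ell_\alpha(f)$ is defined and*

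$$
L'_{p,\alpha}(f,\omega^{k_0},k_0)=\ell_\alpha(f)\Bigl(1-\frac{\varepsilon(p)}p\Bigr)\widetilde L(f,k_0).
$$

*Proof.* Let $\mu$ be the distribution attached by Proposition 2.2.2 to the localisation of $\mathbf z$ at $p$. For $n\gg0$, $0\leqslant j\leqslant h$ and $\xi(-1)=(-1)^{h+j}$, formulas (10) and (14) give

$$
\int_{\mathbb Z_p}\Bigl(\sum_{a\in(\mathbb Z/p^n)^*}\xi(a)\zeta_{p^n}^{ax}\Bigr)x^j\mu=p^{n(j+1-h)}E_p\bigl(f,\xi(p)p^{-j-1}\bigr)\widetilde L(f,\xi,j+1). \tag{15}
$$

We use (15) twice, once for each integral in (8).

1) Let $\xi$ have conductor $p^n$. The inner sum in (15) is $\tau(\xi)\xi^{-1}(x)$ on $\mathbb Z_p^*$ and $0$ on $p\mathbb Z_p$. Since $\alpha=p^h$, comparison with (12) shows that the distributions

$$
\mu|_{\mathbb Z_p^*}\qquad\text{and}\qquad\tfrac12\bigl(1+(-1)^h\sigma_{-1}\bigr)\mu_{f,\alpha}
$$

agree on $\xi^{-1}(x)x^j$ when this function has parity $(-1)^h$. Both vanish on functions of the other parity, and both have order $h$. By Lemma 1.3.2 they are equal. The function $x^h\log(x)$ has parity $(-1)^h$, so differentiating (11) gives

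$$
\int_{\mathbb Z_p^*}x^h\log(x)\,\mu=L'_{p,\alpha}(f,\omega^{k_0},k_0). \tag{16}
$$

2) Let $\xi$ be trivial and $j=h$. The inner sum in (15) is now $p^n\mathbf 1_{p^n\mathbb Z_p}-p^{n-1}\mathbf 1_{p^{n-1}\mathbb Z_p}$. Since $\psi\mu=p^{-h}\mu$, the integral $\int_{p^m\mathbb Z_p}x^h\mu$ is independent of $m\geqslant0$. Dividing (15) by $p^n$, we obtain

$$
\Bigl(1-\frac1p\Bigr)\int_{\mathbb Z_p}x^h\mu=E_p(f,p^{-k_0})\,\widetilde L(f,k_0).
$$

By (13), this says that

$$
\int_{\mathbb Z_p}x^h\mu=\Bigl(1-\frac{\varepsilon(p)}p\Bigr)\widetilde L(f,k_0). \tag{17}
$$

The class $\mathbf z_{h,0}$ belongs to $H^1_{f,\{p\}}(\mathbb Q,V^*(1))$. By Proposition 2.2.2 i), (16) and (17), its image under $\varkappa$ is the vector (3), up to a non-zero factor. The $\mathbf y$-coordinate of (3) is non-zero, because $\widetilde L(f,k_0)\neq0$ and $\varepsilon(p)\ne p$. By Lemma 3.2.2, this vector spans the image of $\varkappa$. So $\ell_\alpha(f)$ is defined and equals the ratio of the $\mathbf x$-coordinate of (3) to its $\mathbf y$-coordinate, which is the stated formula. ∎

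**Remark 3.3.3.** In the semistable case $\varepsilon(p)=0$, and $\ell_\alpha(f)$ is the Fontaine–Mazur invariant by [Ben1, Proposition 2.3.7]. Theorem 3.3.2 is then the formula of Mazur, Tate and Teitelbaum.
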